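\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{H^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{ques}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\title{Varieties with the Bounded Extension Property\\ and No Bounded Linear Extension Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $n\ge 4$ we construct a connected analytic curve $V$ in the polydisc $\D^n$ such that every bounded holomorphic function on $V$ has a bounded holomorphic extension to $\D^n$, but there is no bounded linear extension operator. This answers a question of Rudin from 1969.

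We also find a bounded pseudoconvex domain in $\C^2$, and a curve in it, for which norm preserving extensions always exist and there is still no bounded linear extension operator.
\end{abstract}

\section{Motivation}

Let $V$ be an analytic set in a domain of holomorphy $\Omega$, and suppose that each bounded holomorphic function on $V$ is the restriction of a bounded holomorphic function on $\Omega$. The open mapping theorem then provides an extension whose norm is controlled. It does not say that the extension can be made to depend linearly on the function. W.~Rudin asked whether it can \cite[Sec.~7.5]{rud}.

J.~Agler, \L.~Kosi\'nski and J.~E.~McCarthy returned to this question in \cite[Sec.~6]{akm1} and settled its isometric version. They showed that bounded functions on two crossed discs extend to $\{|z_1|+|z_2|<1\}$ with no increase in norm, and that no linear operator achieves this. Their example does have a bounded linear extension operator, namely $f\mapsto f(z_1,0)+f(0,z_2)-f(0,0)$, so it leaves Rudin's question open.

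In this paper we show that the answer to Rudin's question is no, even when $\Omega$ is a polydisc. On general pseudoconvex domains the answer remains no under the much stronger hypothesis that extensions of the same norm exist.

\section{Introduction}

Following \cite{akm1}, we call $(\Omega,V)$ a \emph{Cartan pair} when $\Omega\subseteq\C^n$ is a domain of holomorphy and $V$ is a closed analytic subset of $\Omega$. A function on $V$ is holomorphic if near each point it agrees with a holomorphic function of $n$ variables. We write $\Hi(V)$ for the bounded ones, with the supremum norm, and $\Hi$ for $\Hi(\D)$.

\begin{defin}
A Cartan pair has the \emph{bounded extension property} if the restriction map $\Hi(\Omega)\to\Hi(V)$ is onto. It is an \emph{np pair} if every $f\in \Hi(V)$ has an extension of norm $\norm f$. A \emph{bounded linear extension operator} is a bounded linear right inverse of the restriction map.
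\end{defin}

If the bounded extension property holds, a bounded linear extension operator exists exactly when the ideal of functions vanishing on $V$ is complemented in $\Hi(\Omega)$.

The classical extension theorems produce linear operators. This is so for H.~Alexander's theorem on hypersurfaces in the polydisc \cite{ale}, and for G.~Henkin's theorem on submanifolds in general position in strictly pseudoconvex domains \cite{hen}. Further sufficient conditions for bounded extension in polydiscs and analytic polyhedra can be found in \cite{sto,hp,aac,kne}.

For discrete $V$, linearity is automatic. In the disc this is a theorem of P.~Beurling. In general it follows, by a normal families argument, from a theorem on uniform algebras due to N.~Varopoulos \cite{var} and A.~Bernard \cite{ber}; see \cite[Sec.~VII.2]{gar}. In particular Rudin's question has a positive answer for every domain in $\C$.

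Linear isometric extension operators have been studied in \cite{ghw,akm1,akm2}. In the bidisc, algebraic sets that form np pairs are retracts \cite{am}, and so have such operators. Kosi\'nski and McCarthy \cite{km} recently found an algebraic surface in the tridisc that forms an np pair and is not a retract; by \cite{ghw} it has no linear isometric extension operator. These negative results concern operators of norm one. We consider the following two problems, in which any norm is allowed.

\medskip\noindent
{\bf Problem A.} If $(\D^n,V)$ has the bounded extension property, must there be a bounded linear extension operator?

\medskip\noindent
{\bf Problem B.} If $(\Omega,V)$ is an np pair, must there be a bounded linear extension operator?

\section{Results}

\subsection{Problem A}

Our main result is proved in Sections \ref{seclayers}--\ref{seccurve}.

\medskip\noindent
{\bf Theorem \ref{thmA}.} For every $n\ge4$ there is a connected one-dimensional analytic set $V$ in $\D^n$ such that $(\D^n,V)$ has the bounded extension property, but has no bounded linear extension operator.

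\medskip
The curve is a locally finite union of embedded discs. At each singular point two or three of them meet, with linearly independent tangents. The proof exhibits a bounded holomorphic map $V\to\ell^1$ that has no bounded holomorphic extension.

Here is the idea. The curve consists of a grid of discs, which determines bounded functions on the surface $\{z_1=w_1,\ z_2=w_2\}$ in $\D^4$, together with discs transverse to that surface. For a function vanishing on the surface, the normal derivatives along the grid form a bounded family $(g_a)$ in $\Hi$, indexed by points $a\in\D$. Each transverse disc imposes an equation
\begin{equation}\label{eqmodel}
g_b(a)-c(a,b)\,g_a(b)=u(a,b).
\end{equation}
The indices are grouped in finite layers, and we arrange that a layer receives data from $r$ earlier layers, with a coupling of size about $r^{-1/2}$. A square function estimate shows that the $r$ contributions can be accommodated at a cost of $\sqrt r$, so the system has bounded solutions. A linear solution operator has to pay a cost of order $r$. It therefore loses a fixed factor in each generation, and cannot be bounded.

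\subsection{Problem B}

In Section \ref{secnp} we give an independent construction, in the lowest possible dimension.

\medskip\noindent
{\bf Theorem \ref{thmB}.} There is an np pair $(G,V)$, with $G\subseteq\D^2$ and $V$ a connected curve, that has no bounded linear extension operator.

\medskip
We do not settle Problem A for $n=2$ or $n=3$; see Question \ref{qopen}.

\section{Prescribing Residues on Layers}\label{seclayers}

We write $\norm{\cdot}_p$ for the $L^p$ norm with respect to normalized arc length $m$ on $\T$, and $\E_L$ or $\E_{a\in L}$ for the average over a finite set $L$. For the standard facts about Hardy spaces that we use, see \cite{gar}.

Let $n\ge2$ be a power of $2$. The \emph{layer} of order $n$ is the set
\[
L(n)=\{a : a^n=\tfrac12\}=\{a_\nu=2^{-1/n}e^{2\pi i\nu/n} : 0\le\nu<n\}.
\]
For $a\in L(n)$ we put $n(a)=n$. Then
\begin{equation}\label{eqdepth}
1\le n(a)(1-|a|^2)\le 2.
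\end{equation}
For $\xi=e^{it}$ with $2\pi\nu/n\le t<2\pi(\nu+1)/n$, let $\pi_n(\xi)=a_\nu$. We have
\begin{equation}\label{eqnt}
\E_{L(n)}\,\varphi=\int_\T\varphi\circ\pi_n\,dm,\qquad\text{and}\qquad \pi_n(\xi)\to\xi\ \text{ nontangentially as } n\to\infty .
\end{equation}

\begin{lem}\label{lemlayer}
Let $L=L(n)$.
\begin{enumerate}
\item[(i)] There are polynomials $e_a$, $a\in L$, such that $e_a(a)=1$, $e_a=0$ on $L\setminus\{a\}$, and $\sum_{a\in L}|e_a|\le4$ on $\overline\D$.
\item[(ii)] If $h\in H^2$, then $\E_L|h|^2\le 2\sum_{l\ge0}2^{-l/n}|\hat h(l)|^2$.
\item[(iii)] If $h\in H^1$, then $\E_L|h|\le 2\norm h_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $e_a(z)=\big(\frac1n\sum_{j=0}^{n-1}(z/a)^j\big)^2$. By Parseval's identity on the cyclic group, $\sum_a|e_a(z)|=\frac1n\sum_{j<n}4^{j/n}|z|^{2j}\le4$. The same identity gives
\[
\E_L|h|^2=\sum_{j=0}^{n-1}\Big|\sum_{l\equiv j \bmod n}2^{-l/n}\hat h(l)\Big|^2 .
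\]
As $\sum_{l\equiv j}2^{-l/n}\le2$, (ii) follows from the Cauchy--Schwarz inequality. For (iii), write $h=h_1h_2$ with $\norm{h_1}_2^2=\norm{h_2}_2^2=\norm h_1$ and use (ii).
\end{proof}

We pair $a_{2\mu}$ with $a_{2\mu+1}$, and denote the partner of $a$ by $a^*$. A function $x$ on a union of layers is \emph{alternating} if $x(a^*)=-x(a)$ for all $a$. The next lemma is in the spirit of the theorems of Paley and Nehari on lacunary coefficients.

\begin{lem}\label{lemres}
There is an absolute constant $C_0\ge1$ with the following property. Let $A$ be the union of $r$ distinct layers. Then there is a finite dimensional space $\mathscr R(A)$ of rational functions, whose poles in $\C$ are simple and lie in $A$, such that for each $x:A\to\C$ some $\psi\in\mathscr R(A)$ satisfies $n(a)\Res_a\psi=x(a)$ for all $a\in A$, and
\[
\norm\psi_\infty\le 4r\max|x|.
\]
If $x$ is alternating, $\psi$ also satisfies $\norm\psi_\infty\le C_0\sqrt r\,\max|x|$.
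\end{lem}
\begin{proof}
Assume $\max|x|=1$, let $n_1,\dots,n_r$ be the orders of the layers, and put
\[
R_x(z)=\sum_{a\in A}\frac{x(a)}{n(a)(z-a)}.
\]
By duality and the residue theorem, the distance in $L^\infty(\T)$ from $R_x$ to $\Hi$ is
\[
\dist(R_x,\Hi)=\sup\Big\{\Big|\sum_{i=1}^r\E_{L(n_i)}\,xh\Big| : h\in H^1,\ \norm h_1=1\Big\}.
\]
This is at most $2r$, by Lemma \ref{lemlayer}(iii).

Suppose $x$ is alternating, and let $\Delta_nh(z)=h(e^{2\pi i/n}z)-h(z)$. Then $|\E_{L(n_i)}xh|\le\E_{L(n_i)}|\Delta_{n_i}h|$. Write $h=h_1h_2$ with $\norm{h_1}_2=\norm{h_2}_2=1$, so that
\[
\Delta_nh(z)=\Delta_nh_1(z)\,h_2(e^{2\pi i/n}z)+h_1(z)\,\Delta_nh_2(z).
\]
For $j=1,2$, Lemma \ref{lemlayer}(ii) gives $\sum_i\E_{L(n_i)}|h_j|^2\le2r$ and
\[
\sum_i\E_{L(n_i)}|\Delta_{n_i}h_j|^2\le2\sum_l|\hat h_j(l)|^2\sum_i\Big(\frac{2\pi l}{n_i}\Big)^22^{-l/n_i}\le C .
\]
Here $C$ is absolute, because the $n_i$ are distinct powers of $2$. By the Cauchy--Schwarz inequality, $\dist(R_x,\Hi)\le2\sqrt{2Cr}$.

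It remains to find $\mathscr R(A)$. Choose $q\in\Hi$ with $\norm{R_x+q}_\infty=\dist(R_x,\Hi)$. If $\mathcal F_d$ denotes the $d$th Fej\'er mean, then
\[
R_x+\mathcal F_dq=\mathcal F_d(R_x+q)+(R_x-\mathcal F_dR_x).
\]
The distance to $\Hi$ is a norm on the finite dimensional space of all the functions $R_x$. So there is a $d$, independent of $x$, for which $\norm{R_x-\mathcal F_dR_x}_\infty\le\dist(R_x,\Hi)$. Let $\mathscr R(A)$ be spanned by the $R_x$ and the polynomials of degree at most $d$. Then $\psi=R_x+\mathcal F_dq$ has norm at most $2\dist(R_x,\Hi)$, as required.
\end{proof}

\section{A System of Interpolation Problems}\label{secsystem}

In this section we construct a system of the form \eqref{eqmodel} that is solvable for all bounded data, but not by a bounded linear operator.

\subsection{The System}

Fix a power of two $r$ with $\sqrt r\ge64C_0$, and let $\eps=1/(4C_0\sqrt r)$. Thus
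\begin{equation}\label{eqeps}
\eps\le\tfrac18\qquad\text{and}\qquad r\eps\ge16 .
\end{equation}

Call a set of $r$ positive integers \emph{admissible} if its elements all have the same parity. List the admissible sets in a sequence $P_1,P_2,\dots$ in which each occurs infinitely often. Choose $k_1<k_2<\cdots$ so that $k_i$ is larger than the elements of $P_i$ and has the opposite parity. Put $P(k_i)=P_i$, and $P(k)=\varnothing$ for all other positive integers $k$.

Given increasing powers of two $n_k$, we write
\[
L_k=L(n_k),\qquad A_k=\bigcup_{j\in P(k)}L_j,\qquad \beta_j(z)=\frac{z^{n_j}-\frac12}{1-\frac12z^{n_j}},\qquad B_k=\prod_{j\in P(k)}\beta_j .
\]
So $B_k$ is a finite Blaschke product with simple zeros, and its zero set is $A_k$. Let $\mathscr R_k=\mathscr R(A_k)$. If $P(k)$ is empty, we take $B_k=1$ and $\mathscr R_k=\{0\}$.

Let $N\ge4$ be a number that will be fixed in Section \ref{seccurve}. Put $n_1=2r$, and choose the $n_k$ inductively, so large that $n_k\ge Nn_{k-1}$ and
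\begin{equation}\label{eqchoice}
|B_j(b)|\ge\frac12,\qquad|\psi(b)|\le2\norm\psi_\infty,\qquad|\psi(b)-\psi(b^*)|\le\frac{\norm\psi_\infty}{24r^2}
\end{equation}
whenever $j<k$, $\psi\in\mathscr R_j$ and $b\in L_k$. This is possible because each $\mathscr R_j$ is a finite dimensional space of functions holomorphic near $\T$.

If $a\in L_j$ and $i\ne j$, then $|a^{n_i}|$ is either less than $\frac14$ or greater than $\frac34$, so $|\beta_i(a)|\ge\frac14$. Also $|\beta_j'(a)|=2n_j/(3|a|)$. Hence
\begin{equation}\label{eqB}
4^{-r}\le\frac{|B_k'(a)|}{n(a)}\le1,\qquad a\in A_k.
\end{equation}

Let
\[
S=\bigcup_kL_k,\qquad Z_k=A_k\times L_k,\qquad Z=\bigcup_kZ_k.
\]
On each layer define $s(a_\nu)=(-1)^\nu$ and $\omega(a_\nu)=\exp(2\pi i\lfloor\nu/2\rfloor/r)$. Then $s(a^*)=-s(a)$ and $\omega(a^*)=\omega(a)$. Suppose $(a,b)\in Z_k$ and $a\in L_j$, where $j$ is the $\iota(j)$th element of $P(k)$ in increasing order. We define
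\[
\sigma(a,b)=s(a)\,\omega(b)^{\iota(j)},\qquad c(a,b)=\eps\,\sigma(a,b)\,\frac{B_k'(a)}{n_jB_j(b)} .
\]
By \eqref{eqeps}--\eqref{eqB},
\begin{equation}\label{eqc}
\eps4^{-r}\le|c(a,b)|\le1 .
\end{equation}

Let $\mathscr X$ be the Banach space of bounded families $g=(g_a)_{a\in S}$ in $\Hi$. Define $T:\mathscr X\to\ell^\infty(Z)$ by
\[
(Tg)(a,b)=g_b(a)-c(a,b)\,g_a(b).
\]
It is convenient to pass to the meromorphic functions $\psi_b=g_b/B_k$, $b\in L_k$, which have the same modulus on $\T$ as the $g_b$. For $(a,b)\in Z_k$ we have
\begin{equation}\label{eqresform}
\frac{n(a)}{B_k'(a)}(Tg)(a,b)=n(a)\Res_a\psi_b-\eps\,\sigma(a,b)\,\psi_a(b).
\end{equation}

\subsection{Bounded Solutions}

\begin{prop}\label{proponto}
The operator $T$ maps $\mathscr X$ onto $\ell^\infty(Z)$.
\end{prop}
\begin{proof}
By \eqref{eqB} and \eqref{eqresform}, it is enough, given $u:Z\to\overline\D$, to find functions $\psi_b\in\mathscr R_k$, $b\in L_k$, uniformly bounded on $\T$, such that
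\begin{equation}\label{eqrec}
n(a)\Res_a\psi_b=\eps\,\sigma(a,b)\,\psi_a(b)+u(a,b),\qquad (a,b)\in Z.
\end{equation}
We construct them by induction on $k$, as sums $\psi_b=\varphi_b+\rho_b$ of elements of $\mathscr R_k$ with
\begin{equation}\label{eqind}
\varphi_{b^*}=\varphi_b,\qquad\norm{\varphi_b}_\infty\le16r^2,\qquad\norm{\rho_b}_\infty\le8r .
\end{equation}
If $P(k)$ is empty, take $\varphi_b=\rho_b=0$. Otherwise let $b\in L_k$, and let $b^+$ be whichever of $b,b^*$ has even index. As a function of $a\in A_k$, the right side of \eqref{eqrec} is $x_1+x_2+x_3$, where
\begin{align*}
x_1(a)&=\eps\,\sigma(a,b)\,\varphi_a(b^+),\\
x_2(a)&=\eps\,\sigma(a,b)\,\rho_a(b^+),\\
x_3(a)&=\eps\,\sigma(a,b)\big(\psi_a(b)-\psi_a(b^+)\big)+u(a,b).
\end{align*}
By \eqref{eqchoice} and the inductive hypothesis,
\[
|x_1|\le32\eps r^2,\qquad|x_2|\le16\eps r\le2r,\qquad|x_3|\le2 .
\]
Moreover $x_1$ is alternating, and neither $x_1$ nor $x_2$ changes when $b$ is replaced by $b^*$. Lemma \ref{lemres} provides three functions in $\mathscr R_k$, corresponding to $x_1,x_2,x_3$, with norms at most
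\[
C_0\sqrt r\cdot32\eps r^2=8r^2,\qquad 8r^2,\qquad\text{and}\qquad 8r .
\]
Let $\varphi_b$ be the sum of the first two, making the same choice for $b$ and $b^*$, and let $\rho_b$ be the third. Then \eqref{eqrec} and \eqref{eqind} hold.
\end{proof}

\subsection{Linear Solutions}

For $g\in\mathscr X$, let
\[
\mu_k(g)=\E_{b\in L_k}\norm{g_b}_1 .
\]
The next lemma says that a definite part of $\mu_j(g)$ is passed on to later layers, whatever $g$ does on the other layers that feed them.

\begin{lem}\label{lemprop}
Suppose $g\in\mathscr X$ and $Tg$ has finite support. Let $P$ be admissible and let $j\in P$. Then
\[
\liminf_{k\to\infty,\ P(k)=P}\mu_k(g)\ \ge\ \frac\eps4\,\mu_j(g).
\]
\end{lem}
\begin{proof}
For almost every $\xi\in\T$, all the $\psi_a$ have nontangential limits $\psi_a(\xi)$. Choose measurable unimodular functions $\tau_a$ on $\T$ with $\tau_a\psi_a=|\psi_a|$, and put
\[
h_\xi=\sum_{a\in L_j}s(a)\tau_a(\xi)\,e_a .
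\]
By Lemma \ref{lemlayer}(i), $\norm{h_\xi}_\infty\le4$.

Let $P(k)=P$, with $k$ so large that $Tg=0$ on $Z_k$, and let $b=\pi_{n_k}(\xi)$. The residue theorem and \eqref{eqresform} give
\begin{equation}\label{eqtest}
\frac{\omega(b)^{-\iota(j)}}{2\pi i}\int_\T\psi_b(z)h_\xi(z)\,dz=\eps\sum_{l\in P}\omega(b)^{\iota(l)-\iota(j)}\ \E_{a\in L_l}\,s(a)h_\xi(a)\psi_a(b).
\end{equation}
Integrate with respect to $dm(\xi)$. By \eqref{eqnt}, the integral of the left side has modulus at most $4\mu_k(g)$.

On the right side, the finitely many points $a$ do not depend on $k$. By \eqref{eqnt} and \eqref{eqchoice}, $\psi_a(\pi_{n_k}(\xi))\to\psi_a(\xi)$ boundedly and almost everywhere. If $l\ne j$, then $0<|\iota(l)-\iota(j)|<r$. In that case $(\omega\circ\pi_{n_k})^{\iota(l)-\iota(j)}$ has mean zero and is invariant under rotation through $4\pi r/n_k$, so it tends to $0$ weak-* in $L^\infty(\T)$. Hence only the term $l=j$ survives, and the integral of the right side of \eqref{eqtest} tends to
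\[
\eps\int_\T\E_{a\in L_j}|\psi_a|\,dm=\eps\,\mu_j(g).\qedhere
\]
\end{proof}

\begin{prop}\label{propnolin}
For each $\ell\ge1$, let $g^\ell\in\mathscr X$ be such that $Tg^\ell$ is the characteristic function of $Z_\ell$. Then
\[
\sup_{a\in S,\ z\in\D}\ \sum_\ell|g^\ell_a(z)|=\infty .
\]
\end{prop}
\begin{proof}
Say that $t>0$ is \emph{attained} if there are an infinite set $I$ of positive integers and pairwise disjoint finite sets $J_i$, $i\in I$, such that
\[
\sum_{\ell\in J_i}\mu_i(g^\ell)\ge t,\qquad i\in I.
\]
An attained number cannot exceed the supremum in the statement. So it suffices to show that $\frac14$ is attained, and that $2t$ is attained whenever $t$ is.

Let $j\in P(\ell)$. By \eqref{eqc}, $1\le|g^\ell_b(a)|+|g^\ell_a(b)|$ for $(a,b)\in L_j\times L_\ell$. Averaging, and using Lemma \ref{lemlayer}(iii), we get $1\le2\mu_\ell(g^\ell)+2\mu_j(g^\ell)$. So $\mu_i(g^\ell)\ge\frac14$ for some $i\in\{\ell\}\cup P(\ell)$. There are infinitely many $\ell$ with $P(\ell)\ne\varnothing$ for which the sets $\{\ell\}\cup P(\ell)$ are pairwise disjoint. Taking $J_i=\{\ell\}$ for these, we see that $\frac14$ is attained.

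Now let $t$ be attained, with sets $I$ and $J_i$. The set $I$ contains infinitely many pairwise disjoint admissible sets $P$. For each of them, Lemma \ref{lemprop} gives arbitrarily large $k$ with $P(k)=P$ and
\[
\mu_k(g^\ell)\ge\frac\eps8\,\mu_j(g^\ell)\qquad\text{for all } j\in P \text{ and } \ell\in J_j .
\]
Choose one such $k$ for each $P$, and put $J'_k=\bigcup_{j\in P}J_j$. The sets $J_k'$ are pairwise disjoint, and by \eqref{eqeps},
\[
\sum_{\ell\in J_k'}\mu_k(g^\ell)\ge\frac\eps8\,rt\ge2t.\qedhere
\]
\end{proof}

\section{A Curve in the Polydisc}\label{seccurve}

\subsection{The Curve}

We use coordinates $(z_1,w_1,z_2,w_2)$ on $\D^4$, and write $m_a(\lambda)=(a-\lambda)/(1-\bar a\lambda)$. Let
\[
\Sigma=\{z_1=w_1,\ z_2=w_2\},\qquad\Gamma=\{(z_1,z_1,z_2,z_2)\in\D^4 : z_1\in S\text{ or }z_2\in S\}.
\]
We identify $\Sigma$ with $\D^2$, and $\Gamma$ with the grid $(S\times\D)\cup(\D\times S)$.

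Let $p=(a,b)\in Z_k$. We say that $p$ has the parity of $k$, and we define the \emph{coordinates adapted to $p$} by
\[
(z,w,z',w')=\begin{cases}(z_1,w_1,z_2,w_2)&\text{if $k$ is even,}\\ (z_2,w_2,z_1,w_1)&\text{if $k$ is odd.}\end{cases}
\]
Put
\[
\delta_p=\frac{b\,c(a,b)}{2n(a)(1-|a|^2)},\qquad\theta_p(\lambda)=\lambda\,m_{\delta_p}(\lambda),\qquad\eta_b(\lambda)=b\,(1+\lambda/2)^{1/n_k},
\]
using the principal branch. By \eqref{eqdepth} and \eqref{eqc},
\begin{equation}\label{eqdelta}
\tfrac18\eps4^{-r}\le|\delta_p|\le\tfrac12 .
\end{equation}
On $\D$ we have $|\eta_b'|\le1/n_k$, and
\begin{equation}\label{eqeta}
\eta_b(\lambda)^{n_k}=\frac12+\frac\lambda4,\qquad|\eta_b(\lambda)-b|\le\frac{|\lambda|}{n_k}.
\end{equation}
Define $\gamma_p:\D\to\D^4$, in the coordinates adapted to $p$, by
\[
\gamma_p(\lambda)=\big(a,\ m_a(\theta_p(\lambda)),\ b,\ \eta_b(\lambda)\big).
\]
The second component is proper and the fourth is univalent, so $\gamma_p$ is a proper embedding. Its image meets $\Sigma$ only at the point $\gamma_p(0)\in\Gamma$. On this image $z_1$ is a constant from an odd-numbered layer, $z_2$ is a constant from an even-numbered layer, and these two constants determine $p$. As $S$ is discrete and closed in $\D$, the discs $\gamma_p(\D)$ are pairwise disjoint and form a locally finite family. Therefore
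\begin{equation}\label{eqV}
V=\Gamma\cup\bigcup_{p\in Z}\gamma_p(\D)
\end{equation}
is a connected one-dimensional analytic set in $\D^4$.

Three times below we shall require $N$ to exceed a number that depends only on $r$. We fix $N$ so that these requirements are met. Each time the purpose is to use successive approximation: a bounded operator $R$ between Banach spaces is onto if there is a $C$ such that every $y$ satisfies $\norm{Rx-y}\le\frac12\norm y$ for some $x$ with $\norm x\le C\norm y$.

\subsection{The Grid}

The set $S$ is dominating in the sense of \cite{bsz}, and this makes $\Gamma$ behave like all of $\Sigma$.

\begin{lem}\label{lemgrid}
Let $f$ be a bounded function on $\Gamma$ that is holomorphic on each of the discs $\{a\}\times\D$ and $\D\times\{a\}$, $a\in S$. Then $f$ has a unique bounded holomorphic extension to $\Sigma$.
\end{lem}
\begin{proof}
Let $\mathcal P(z,a)$ be the Poisson kernel for $z$, evaluated at $a/|a|$. By \eqref{eqnt} and dominated convergence,
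\begin{equation}\label{eqpois}
h(z)=\lim_{k\to\infty}\E_{a\in L_k}\mathcal P(z,a)h(a),\qquad h\in\Hi .
\end{equation}
This gives uniqueness. Let $F(z_1,z_2)$ be the limit of $\E_{a\in L_k}\mathcal P(z_1,a)f(a,z_2)$ along a fixed free ultrafilter. Then $|F|\le\sup|f|$, and $F$ is holomorphic in $z_2$ by Montel's theorem. By \eqref{eqpois}, $F(z_1,b)=f(z_1,b)$ for $b\in S$. Applying \eqref{eqpois} to $F(z_1,\cdot)$, we obtain
\[
F(z_1,z_2)=\lim_{k\to\infty}\E_{b\in L_k}\mathcal P(z_2,b)f(z_1,b).
\]
So $F$ is holomorphic in $z_1$ as well, and $F(a,z_2)=f(a,z_2)$ for $a\in S$.
\end{proof}

\subsection{First Order Terms}

Let $\mathscr I$ be the space of functions in $\Hi(\D^4)$ that vanish on $\Sigma$. For $F\in\mathscr I$ and $a\in L_j$, define
\[
(DF)_a(\zeta)=\frac1{n_j}\begin{cases}\partial_{w_1}F(a,a,\zeta,\zeta)&\text{if $j$ is odd,}\\ \partial_{w_2}F(\zeta,\zeta,a,a)&\text{if $j$ is even.}\end{cases}
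\]
By \eqref{eqdepth} and the Schwarz--Pick lemma, $D:\mathscr I\to\mathscr X$ has norm at most $1$. If $p=(a,b)\in Z$ and $g=DF$, the chain rule gives
\begin{equation}\label{eqchain}
(F\circ\gamma_p)'(0)=-(1-|a|^2)\,\delta_p\,n(a)\,g_a(b)+\frac b2\,g_b(a)=\frac b2\,(TDF)(p).
\end{equation}

To construct elements of $\mathscr I$ we use the polynomials
\[
\phi_k(z,w)=z^{n_k}\,\frac{(w^{n_k}-z^{n_k})^2}{n_k(w-z)},
\]
which vanish when $z=w$.

\begin{lem}\label{lemphi}
For $z,w\in\D$ and $a\in L_j$,
\[
\sum_k|\phi_k(z,w)|\le8,\qquad\sum_{k>j}|\phi_k(a,w)|\le\frac6N,\qquad\sum_{k\ne j}|\phi_k(a,w)|\le\frac6N\,n_j|w-a| .
\]
\end{lem}
\begin{proof}
With $x_k=n_k|w-z|$ we have $|\phi_k(z,w)|\le|z|^{n_k}\min(x_k,4/x_k)\le2|z|^{n_k}$. The first inequality follows by summing two geometric series. The other two follow from $|a|^{n_k}=2^{-n_k/n_j}$ and
\[
\sum_{k\ne j}\frac{n_k}{n_j}\,2^{-n_k/n_j}\le\sum_{k<j}\frac{n_k}{n_j}+\sum_{k>j}\frac{2n_j}{n_k}\le\frac6N.\qedhere
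\]
\end{proof}

\begin{lem}\label{lemD}
The operator $D$ maps $\mathscr I$ onto $\mathscr X$.
\end{lem}
\begin{proof}
Given $g\in\mathscr X$, let
\[
F=8\sum_{k\text{ odd}}\phi_k(z_1,w_1)\sum_{a\in L_k}a^2e_a(z_1)g_a(z_2)+8\sum_{k\text{ even}}\phi_k(z_2,w_2)\sum_{a\in L_k}a^2e_a(z_2)g_a(z_1).
\]
By Lemmas \ref{lemlayer}(i) and \ref{lemphi}, the series converges pointwise, with partial sums bounded by $512\norm g$. So it converges locally uniformly, and $F\in\mathscr I$. If $a\in L_j$, then $\partial_w\phi_j(a,a)=n_j/(8a^2)$, while $\sum_{k\ne j}|\partial_w\phi_k(a,a)|\le6n_j/N$. Hence $\norm{DF-g}\le192\norm g/N$, which suffices when $N\ge384$.
\end{proof}

\subsection{Higher Order Terms}

Let $p=(a,b)\in Z_k$, with $a\in L_j$. In the coordinates adapted to $p$, define
\[
\Phi_p=e_a(z)\Big(\prod_{i\in P(k)\setminus\{j\}}\frac{\beta_i(z)}{\beta_i(a)}\Big)e_b(z')\,\phi_k(z',w'),\qquad\chi_p=m_a(w)-m_a(z).
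\]
Then $\Phi_p$ vanishes when $z'=w'$, and $\chi_p$ vanishes when $z=w$. We have $|\chi_p|\le2$, and, with $M_r=r4^{r+1}$,
\begin{equation}\label{eqPhi}
\sum_{p\in Z_k}|\Phi_p|\le M_r|\phi_k(z',w')|,\qquad\sum_{p\in Z}|\Phi_p|\le8M_r .
\end{equation}

\begin{lem}\label{lemPhi}
Let $p\in Z$. The following hold on the disc $\gamma_p(\D)$.
\begin{enumerate}
\item[(i)] $\chi_p\circ\gamma_p=\theta_p$, and $\Phi_p(\gamma_p(\lambda))=\lambda v_p(\lambda)$, where $v_p$ is holomorphic and $|v_p|\ge\frac1{32}$.
\item[(ii)] The sum of $|\Phi_q|$ over all $q\ne p$ with the same parity as $p$ is at most $6M_r/N$.
\item[(iii)] $\sum_{q\ne p}|\Phi_q\chi_q|\le56M_r/N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p=(a,b)\in L_j\times L_k$. By \eqref{eqeta},
\[
\Phi_p(\gamma_p(\lambda))=\phi_k(b,\eta_b(\lambda))=\frac{\lambda^2}{32\,n_k(\eta_b(\lambda)-b)},
\]
and (i) follows.

If $q\in Z_k$ and $q\ne p$, then $\Phi_q=0$ on $\gamma_p(\D)$, since $z=a$ and $z'=b$ there. If $l\ne k$ has the parity of $k$, then $\sum_{q\in Z_l}|\Phi_q|\le M_r|\phi_l(b,\eta_b(\lambda))|$. So (ii) follows from \eqref{eqeta} and the third inequality in Lemma \ref{lemphi}. These $q$ contribute at most $12M_r/N$ to the sum in (iii).

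Now let $l$ have the parity opposite to $k$, so that the two pairs of coordinates change roles. At $\gamma_p(\lambda)$ we then have
\[
\sum_{q\in Z_l}|\Phi_q|\le M_r\big|\phi_l\big(a,m_a(\theta_p(\lambda))\big)\big|,\qquad\chi_q=m_{\tilde a}(\eta_b(\lambda))-m_{\tilde a}(b)\quad\text{for }q=(\tilde a,\tilde b)\in Z_l .
\]
By the second inequality in Lemma \ref{lemphi}, the indices $l>j$ contribute at most $12M_r/N$. If $l\le j$, then $n(\tilde a)\le n_k/N$. By \eqref{eqdepth}, $|m_{\tilde a}'|\le4n(\tilde a)$ on $\D$, so \eqref{eqeta} gives $|\chi_q|\le4/N$. By \eqref{eqPhi}, these indices contribute at most $32M_r/N$.
\end{proof}

\begin{lem}\label{lemsecond}
Let $(f_p)_{p\in Z}$ be a bounded family in $\Hi$ with $f_p(0)=f_p'(0)=0$. Then there is an $F\in\mathscr I$ with $F\circ\gamma_p=f_p$ for every $p$.
\end{lem}
\begin{proof}
We first match the values at the points $x_p=\gamma_p(\delta_p)$. Given $y\in\ell^\infty(Z)$, let
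\[
F=\sum_qy_q\,\Phi_q^2/\Phi_q(x_q)^2 .
\]
By \eqref{eqdelta} and Lemma \ref{lemPhi}(i), $|\Phi_q(x_q)|$ has a positive lower bound that depends only on $r$. So $y\mapsto F$ is a bounded operator into the space of functions in $\mathscr I$ whose gradient vanishes on $\Sigma$. In the coordinates adapted to $p$ we have $z=w$ at $x_p$, because $\theta_p(\delta_p)=0$. Hence $\Phi_q(x_p)=0$ if $q$ and $p$ have opposite parities. By Lemma \ref{lemPhi}(ii), $|F(x_p)-y_p|\le\frac12\norm y$ for all $p$, if $N$ is large enough. Thus every bounded sequence of values at the points $x_p$ is taken by a function that vanishes to second order on $\Sigma$.

Subtracting such a function, we may assume that $f_p(\delta_p)=0$ too. This means that $f_p$ is divisible by the Blaschke product $\lambda\theta_p$. Let $h=f_p/(\lambda\theta_pv_p)$, so $\norm h_\infty\le32\norm{f_p}_\infty$. With $\delta=\delta_p$, the fibers of $\theta_p$ are the pairs $\{\lambda,m_\delta(\lambda)\}$. Therefore there are holomorphic functions $h_0,h_1$ on $\D$ with
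\[
h_1(\theta_p(\lambda))=\frac{h(\lambda)-h(m_\delta(\lambda))}{\lambda-m_\delta(\lambda)},\qquad h_0(\theta_p(\lambda))=h(\lambda)-\lambda h_1(\theta_p(\lambda)).
\]
As $|\delta|\le\frac12$, we have $|\lambda-m_\delta(\lambda)|\ge\frac23$ on $\T$. The maximum principle gives $\norm{h_1}_\infty\le3\norm h_\infty$ and $\norm{h_0}_\infty\le4\norm h_\infty$. In the coordinates adapted to $p\in Z_k$, put
\[
H_p=h_0(m_a(w))+4\big((w')^{n_k}-(z')^{n_k}\big)\,h_1(m_a(w)).
\]
Then $H_p\circ\gamma_p=h$ by \eqref{eqeta}, and $|H_p|\le896\norm{f_p}_\infty$ on $\D^4$.

Let $F=\sum_q\Phi_q\chi_qH_q$. By \eqref{eqPhi}, its norm is at most a constant times $\sup_q\norm{f_q}_\infty$. Each term is the product of a function vanishing on $\{z_1=w_1\}$ and one vanishing on $\{z_2=w_2\}$. So $F\in\mathscr I$, and every $F\circ\gamma_p$ is again divisible by $\lambda\theta_p$. On $\gamma_p(\D)$ the term $q=p$ equals $f_p$. By Lemma \ref{lemPhi}(iii), if $N$ is large enough then
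\[
\norm{F\circ\gamma_p-f_p}_\infty\le\tfrac12\sup_q\norm{f_q}_\infty,\qquad p\in Z.
\]
Successive approximation finishes the proof.
\end{proof}

\subsection{The Solution of Problem A}

\begin{thm}\label{thmA}
For every $n\ge4$ there is a connected one-dimensional analytic set $V$ in $\D^n$ such that $(\D^n,V)$ has the bounded extension property, but has no bounded linear extension operator.
\end{thm}
\begin{proof}
Since $\D^4\times\{0\}$ is a holomorphic retract of $\D^n$, it is enough to treat $n=4$. Let $V$ be given by \eqref{eqV}.

Let $f$ be a bounded function on $V$ that is holomorphic on each of its discs. We show that $f$ extends to an element of $\Hi(\D^4)$. By Lemma \ref{lemgrid}, after subtracting a bounded holomorphic function of $(z_1,z_2)$ we may assume that $f=0$ on $\Gamma$. The numbers $u(p)=2(f\circ\gamma_p)'(0)/b$, for $p=(a,b)\in Z$, are bounded. By Proposition \ref{proponto} and Lemma \ref{lemD}, $u=TDF_1$ for some $F_1\in\mathscr I$. By \eqref{eqchain}, the functions $(f-F_1)\circ\gamma_p$ vanish to second order at $0$. Lemma \ref{lemsecond} now gives $F_2\in\mathscr I$ such that $F_1+F_2=f$ on $V$. In particular, $(\D^4,V)$ has the bounded extension property.

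For $\ell\ge1$, define $f^\ell$ on $V$ by $f^\ell(\gamma_p(\lambda))=b\lambda/2$ for $p=(a,b)\in Z_\ell$, and $f^\ell=0$ elsewhere. By the previous paragraph $f^\ell\in\Hi(V)$, and clearly $\sum_\ell|f^\ell|\le1$. Suppose there were a bounded linear extension operator, of norm $M$, and let $F^\ell$ be the image of $f^\ell$. Applying the operator to finite linear combinations with unimodular coefficients, we get
\begin{equation}\label{eqell1}
F^\ell|_V=f^\ell\qquad\text{and}\qquad\sum_\ell|F^\ell|\le M\ \text{ on }\D^4 .
\end{equation}
Each $F^\ell$ vanishes on $\Gamma$, so it lies in $\mathscr I$ by the uniqueness in Lemma \ref{lemgrid}. Let $g^\ell=DF^\ell$. By \eqref{eqchain}, $Tg^\ell$ is the characteristic function of $Z_\ell$. As $\norm D\le1$, \eqref{eqell1} implies that $\sum_\ell|g_a^\ell(z)|\le M$ for all $a$ and $z$. This contradicts Proposition \ref{propnolin}.
\end{proof}

\begin{remark}
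The contradiction came from \eqref{eqell1} alone, so the bounded holomorphic map $(f^\ell):V\to\ell^1$ has no bounded holomorphic extension to $\D^4$. The theorem also holds with $\D^n$ replaced by any domain of holomorphy that has a copy of $\D^4$ as a holomorphic retract, such as the unit ball of the $4\times4$ matrices.
\end{remark}

\begin{remark}
That a surjection onto $\ell^\infty$ need not have a bounded linear right inverse is well known in Banach space theory. By J.~Bourgain's construction of an uncomplemented copy of $\ell^1$ in $\ell^1$ \cite{bou}, its domain can even be $\ell^\infty$. The point of Section \ref{secsystem} is to obtain such a surjection in the special form \eqref{eqmodel}, with coefficients bounded above and below, because this form can be realized by a curve.
\end{remark}

\begin{ques}\label{qopen}
Does Theorem \ref{thmA} hold for $\D^2$, for $\D^3$, or for the Euclidean ball? Can $V$ be taken to be smooth?
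\end{ques}

\section{A Norm Preserving Pair in $\C^2$}\label{secnp}

This section is independent of Sections \ref{seclayers}--\ref{seccurve}, and has its own notation. The curve will be a horizontal disc crossed by a sequence of vertical ones.

\subsection{A Finite Problem}

Let $U=\{1,i,-1,-i\}$ and $0<t\le\frac14$. To a word $I=(\omega_1,\dots,\omega_l)\in U^l$, of length $|I|=l\ge0$, associate the point $x_I=\sum_{j=1}^lt^j\omega_j$. Distinct words give distinct points. Fix $d\ge1$, and for $|I|<d$ define a function on $U^d$ by
\[
k_I(J)=\frac{t^{|I|+1}}{x_J-x_I}.
\]
The proof of the next lemma uses the complex uniform convexity of $L^1$, in the manner of \cite{dgt}.

\begin{lem}\label{lemblock}
There is an absolute constant $C_1\ge1$ such that, for each $d$, the following holds for all small $t$. We have $|k_I|\le2$, and for every function $u$ on the words of length less than $d$ there is a $y:U^d\to\C$ with $\max|y|\le C_1\max|u|$ and
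\[
u(I)=\sqrt d\ 4^{|I|}\ \E_{U^d}\,yk_I,\qquad|I|<d .
\]
\end{lem}
\begin{proof}
By duality, the second assertion is equivalent to the inequality
\begin{equation}\label{eqdual}
\sum_{|I|<d}4^{-|I|}|s_I|\le C_1\sqrt d\ \E_{U^d}\Big|\sum_{|I|<d}s_Ik_I\Big|
\end{equation}
for all scalars $s_I$. Let $J=(\omega_1,\dots,\omega_d)$. As $t\to0$, $k_I(J)$ tends to $\bar\omega_{|I|+1}$ if $J$ begins with $I$, and to $0$ otherwise. This proves the first assertion. As the spaces are finite dimensional, it suffices to prove \eqref{eqdual} for the limit functions, with $C_1/2$ in place of $C_1$.

The function $\E_{\omega\in U}|1+\omega v|$ exceeds $1$ for $v\ne0$, is at least $|v|$, and equals $1+|v|^2/4+O(|v|^3)$ near $0$. Hence there is an $\alpha>0$ such that
\[
\E_{\omega\in U}|x+\omega v|\ge(|x|^2+\alpha|v|^2)^{1/2},\qquad x,v\in\C .
\]
Let $X_l=\sum_{j<l}s_{(\omega_1,\dots,\omega_j)}\bar\omega_{j+1}$ and $\sigma_l=4^{-l}\sum_{|I|=l}|s_I|$. Averaging first over $\omega_{l+1}$, and then using Minkowski's inequality, we get
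\[
(\E|X_{l+1}|)^2\ge(\E|X_l|)^2+\alpha\sigma_l^2 .
\]
Therefore $\sum_{l<d}\sigma_l\le\sqrt{d/\alpha}\ \E|X_d|$, as required.
\end{proof}

\subsection{The Pair}

For $d\ge1$ let $D_d$ be the closed disc with center $c_d=1-2^{-d}$ and radius $\rho_d=2^{-d-3}$. These discs are pairwise disjoint. Choose $t=t_d$ so that Lemma \ref{lemblock} holds and $\sqrt d\,t_d\le8^{-d}\rho_d/(4C_1)$. With this $t$, put
\[
K_d=\{c_d+x_J:|J|=d\},\qquad\Lambda_d=\{c_d+x_I:|I|<d\}.
\]
These sets lie within $\rho_d/2$ of $c_d$. Let $K=\bigcup K_d$ and $\Lambda=\bigcup\Lambda_d$, and identify $K_d$ with $U^d$.

Put $\nu_d=2^{-d}\rho_d$. For $y\in\ell^\infty(K)$ define a meromorphic function on $\D$ by
\[
R_y(z)=\sum_d\nu_d\ \E_{x\in K_d}\frac{y(x)}{x-z}.
\]
Off the interior of $D_d$, the $d$th term has modulus at most $2^{1-d}\norm y$. For $\lambda=c_d+x_I\in\Lambda_d$, let
\[
q_\lambda=\frac{\sqrt d\ 4^{|I|}\,t_d^{|I|+1}}{\nu_d}\le\frac{4^{-d}}{4C_1},\qquad(Ay)(\lambda)=q_\lambda R_y(\lambda).
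\]
Then $(Ay)(\lambda)$ differs from $\sqrt d\,4^{|I|}\E_{K_d}yk_I$ by at most $4^{-d}\norm y/(2C_1)$.

\begin{lem}\label{lemweight}
Suppose that $2^{-d}\le\delta_d\le1$ and $|u|\le\delta_d$ on $\Lambda_d$, for every $d$. Then $u=Ay$ for some $y$ with $|y|\le2C_1\delta_d$ on $K_d$.
\end{lem}
\begin{proof}
Applying Lemma \ref{lemblock} for each $d$ gives a $y$ with $|y|\le C_1\delta_d$ on $K_d$, and $|Ay-u|\le4^{-d}/2\le\delta_d/2$ on $\Lambda_d$. Now iterate.
\end{proof}

Let $Q$ be a holomorphic function on $\D$ whose zeros are simple and are exactly the points of $K$. Then $g_y=QR_y$ is holomorphic on $\D$. Define
\[
\mathscr Y=\{y\in\ell^\infty(K):\norm y\le8C_1,\ \sup|Ay|\le1\},\qquad W(z)=\sup_{y\in\mathscr Y}|g_y(z)| .
\]
The family $\{g_y:y\in\mathscr Y\}$ is locally bounded, so $W$ is continuous. For each $x\in K$ the family contains a nonzero multiple of $Q(z)/(x-z)$, so $W>0$. By Runge's theorem, there are holomorphic functions on $\D$ whose real parts exceed any prescribed constants on the discs $D_d$. Multiplying $Q$ by the exponential of one of them, we may assume that $W\ge1$ on every $D_d$. Let
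\[
\Omega=\{(z,w)\in\D^2:|w|W(z)<1\},\qquad V=\{(z,w)\in\Omega:w=0\text{ or }z\in\Lambda\}.
\]
The domain $\Omega$ is pseudoconvex, because $|w|W(z)$ is continuous and plurisubharmonic.

By Lemma \ref{lemweight} there is a $y_*\in\mathscr Y$ with $Ay_*=1$. Write $g_*=g_{y_*}$. For $\lambda\in\Lambda$ we have
\begin{equation}\label{eqgstar}
g_*(\lambda)=Q(\lambda)/q_\lambda,\qquad g_y(\lambda)=g_*(\lambda)\,(Ay)(\lambda).
\end{equation}
Hence $|g_*(\lambda)|=W(\lambda)\ge1$, and $\zeta=wg_*(\lambda)$ maps the vertical disc of $V$ over $\lambda$ onto $\D$.

The next lemma shrinks $\Omega$ by the sublevel set construction of \cite[Sec.~4]{akm1}. We use explicit extensions, so as to know that the resulting domain is not too small. For $x\in K_d$ let $\kappa_x=4^{-d}\nu_d|Q'(x)|$, so that $|g_y(x)|=\kappa_x|y(x)|$. Let $c=1/(64C_1)$.

\begin{lem}\label{lemG}
There is a domain of holomorphy $G\subseteq\Omega$ such that $(G,V)$ is an np pair, and such that for every $d$ the domain $G$ contains the discs
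\begin{equation}\label{eqdiscs}
\{(x,w):\kappa_x|w|\le c\},\ \ x\in K_d,\qquad\text{and}\qquad\{(z,w):|wQ(z)|\le c\,2^{-d-1}\},\ \ z\in\partial D_d .
\end{equation}
\end{lem}
\begin{proof}
Let $\mathscr S_0$ be the set of $f$ in the closed unit ball of $\Hi(V)$ with $f(0,0)=0$. Fix $f\in\mathscr S_0$ and put $\delta_d=1-|f(c_d,0)|$. By the Schwarz lemma, $\delta_d\ge2^{-d}$. The points of $D_d$ are within pseudohyperbolic distance $\frac18$ of $c_d$, so the Schwarz--Pick lemma gives
\[
\delta_d/2\le1-|f(z,0)|\le2\delta_d,\qquad z\in D_d .
\]
On the vertical disc over $\lambda\in\Lambda_d$, expand $f=f(\lambda,0)+\sum_{l\ge1}u_l(\lambda)\zeta^l$. By the standard coefficient bound for Schur functions,
\[
|u_l(\lambda)|\le1-|f(\lambda,0)|^2\le\min(1,4\delta_d).
\]
Lemma \ref{lemweight} gives $y_l\in\mathscr Y$ with $Ay_l=u_l$ and $|y_l|\le8C_1\delta_d$ on $K_d$. Define
\[
\tilde f(z,w)=f(z,0)+\sum_{l\ge1}w\,g_{y_l}(z)\,\big(wg_*(z)\big)^{l-1}.
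\]
This function is holomorphic on $\Omega$ and satisfies $|\tilde f|\le(1-|w|W(z))^{-1}$. By \eqref{eqgstar} it agrees with $f$ on $V$.

The family $\{\tilde f:f\in\mathscr S_0\}$ is locally bounded, so $\Psi=\sup_{f}|\tilde f|$ is continuous and plurisubharmonic on $\Omega$. By the Schwarz--Pick lemma, $\Psi(z,0)\le|z|$, and $\Psi\le(|\lambda|+|\zeta|)/(1+|\lambda\zeta|)$ on the vertical disc over $\lambda$. So $\Psi<1$ on $V$. Let $G$ be the component of $\{\Psi<1\}$ that contains $V$. It is pseudoconvex, and each $f\in\mathscr S_0$ extends to a holomorphic map of $G$ into $\D$. Any nonconstant $f\in\Hi(V)$ of norm $1$ is carried into $\mathscr S_0$ by an automorphism of $\D$. Hence $(G,V)$ is an np pair.

On each disc in \eqref{eqdiscs} we have $|w|\le|w|W\le\frac18$, and $|wg_{y_l}|\le\delta_d/8$. For the first kind this follows from $|g_y(x)|=\kappa_x|y(x)|$. For the second it follows from $|g_y|\le2|Q|\norm y$ on $\partial D_d$, and $2^{-d}\le\delta_d$. So these discs lie in $\Omega$, and on them
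\[
|\tilde f|\le1-\frac{\delta_d}2+\frac{\delta_d}7\le1-2^{-d-2}
\]
for every $f\in\mathscr S_0$. As they are connected and meet $V$, they lie in $G$.
\end{proof}

\begin{thm}\label{thmB}
There is an np pair $(G,V)$, with $G\subseteq\D^2$ and $V$ a connected curve, that has no bounded linear extension operator.
\end{thm}
\begin{proof}
Let $(G,V)$ be as in Lemma \ref{lemG}, and suppose it has a bounded linear extension operator, of norm $M$. For $\lambda\in\Lambda$, let $f^\lambda\in\Hi(V)$ be equal to $\zeta$ on the vertical disc over $\lambda$, and to $0$ elsewhere. Let $F^\lambda$ be its extension, and put $g^\lambda(z)=\partial_wF^\lambda(z,0)$. Every finite combination of the $F^\lambda$ with unimodular coefficients has norm at most $M$. Cauchy's estimate on the discs \eqref{eqdiscs} therefore gives
\begin{equation}\label{eqcauchy}
\sum_\lambda\frac{|g^\lambda(x)|}{\kappa_x}\le\frac Mc\ \ \text{ for }x\in K_d,\qquad\Big|\frac{g^\lambda}Q\Big|\le\frac{2^{d+1}M}c\ \ \text{ on }\partial D_d .
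\end{equation}

Let $\lambda=c_d+x_I\in\Lambda_d$. By \eqref{eqgstar}, $g^\lambda(\lambda)/Q(\lambda)=1/q_\lambda$. So the residue theorem gives
\[
\frac1{q_\lambda}=\frac1{2\pi i}\int_{\partial D_d}\frac{g^\lambda(z)\,dz}{Q(z)(z-\lambda)}-\sum_{x\in K_d}\frac{g^\lambda(x)}{Q'(x)(x-\lambda)}.
\]
Multiply by $q_\lambda$, and use \eqref{eqcauchy} and $|k_I|\le2$, to obtain
\[
1\le\frac{2^{-d}M}c+2\sqrt d\ 4^{|I|}\ \E_{x\in K_d}\frac{|g^\lambda(x)|}{\kappa_x}.
\]
Now multiply by $4^{-|I|}$ and sum over $\lambda\in\Lambda_d$. Since $\sum_{|I|<d}4^{-|I|}=d$, \eqref{eqcauchy} yields
\[
d\le\big(d\,2^{-d}+2\sqrt d\,\big)\,\frac Mc .
\]
This is false for large $d$.
\end{proof}

\end{document}
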